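\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.78]{geometry}
\usepackage{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\FL}{(-\Delta)^s}
\newcommand{\Ht}{\widetilde H^s(\Omega)}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE An elementary proof of uniqueness in the\\[2mm] quasilocal fractional Calder\'on problem}
\vspace{8mm}

\textbf{Abstract}
\end{center}

We give a short proof of Covi's theorem that exterior measurements determine a quasilocal perturbation of the fractional Laplacian inside a bounded set. Suitable derivatives of a distant bump function act in this set as a monomial source, and their norms grow only polynomially. Inserting them into the DN map yields the moments of the Green operator. The proof uses no unique continuation, Runge approximation or extension problem. It also weakens the required decay from doubly exponential to superpolynomial when the measurement sets contain cones. No fixed power of decay is sufficient.

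\noindent\hrulefill

\section{Introduction}

Throughout, $s\in(0,1)$, $n\geq1$, and $\Omega\subset\R^n$ is a non-empty bounded open set with exterior $\Omega_e:=\R^n\setminus\overline\Omega$. Following Covi \cite{Co22}, we call a bounded operator $\Psi:H^s\to H^{-s}$ \emph{quasilocal with decay function} $\mu$ if $\mu(r)\to0$ as $r\to\infty$ and
\begin{equation}\label{quasilocal}
\|\Psi u\|_{H^{-s}(\{x\,:\,\dist(x,\spt u)>r\})}\leq\mu(r)\|u\|_{H^s}\qquad\text{for all }u\in H^s,\ r>0.
\end{equation}
The same inequality with $L^2$ norms on both sides implies \eqref{quasilocal}. Consider the problem
\begin{equation}\label{main-eq}
\FL u+\Psi u=0\ \text{ in }\Omega,\qquad u-f\in\Ht .
\end{equation}
Its Dirichlet-to-Neumann (DN) map $\Lambda_\Psi$ sends $f$ to $(\FL u+\Psi u)|_{\Omega_e}$. Whenever $\Lambda_\Psi$ appears we assume, as in \cite{Co22}, that
\begin{equation}\label{eigenvalue}
\text{for $f=0$ the only solution of \eqref{main-eq} is $u=0$.}
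\end{equation}
The question is whether data supported in $W_1\subset\Omega_e$ and observed in $W_2\subset\Omega_e$ determine the action of $\Psi$ inside $\Omega$.

The main theorem of \cite{Co22}, Theorem 1.3 there, gives a positive answer under the following assumptions. The perturbations are bounded on $L^2$, with norm at most $M$. The sets $\Omega,W_1,W_2$ are smooth, and $W_1,W_2$ are unbounded and satisfy
\begin{equation}\label{geometry}
|x_1-x_2|\geq\max_{j=1,2}\dist(x_j,\Omega)\qquad\text{for all }x_1\in W_1,\ x_2\in W_2.
\end{equation}
Finally, for both $W=W_1$ and $W=W_2$,
\begin{equation}\label{log-condition}
\lim_{r\to\infty}c_M(r)\,|\log\mu(r)|^{-\sigma_M(r)}=0 .
\end{equation}
Here $c_M(r)$ and $\sigma_M(r)$, whose values we recall in Section \ref{subsec:decay}, are the constants in a logarithmic stability estimate for the set
$$W(r):=\{x\in W:\dist(x,\Omega)>r\}.$$

We shall work with a weaker condition on $\mu$ and $W$:
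\begin{equation}\label{D}\tag{D}
\begin{gathered}
\text{for all large $r$ there are balls $B(z_r,\rho_r)\subset W(r)$ with $0<\rho_r\leq1$ such that}\\
\lim_{r\to\infty}\mu(r)\,(|z_r|/\rho_r)^N=0\quad\text{for every }N>0.
\end{gathered}
\end{equation}
If $W$ contains an open cone, \eqref{D} just says that $\mu(r)=O(r^{-N})$ for every $N$. Let $B_0(H^s,H^{-s})$ denote the closure of $B(L^2,L^2)$ in $B(H^s,H^{-s})$, where $B(X,Y)$ is the space of bounded operators from $X$ to $Y$.

\begin{The}\label{main}
Let $W_1,W_2\subset\Omega_e$ be unbounded open sets satisfying \eqref{geometry}. Let $\Psi_1,\Psi_2\in B_0(H^s,H^{-s})$ be quasilocal with a decay function $\mu$ that satisfies \eqref{D} for both $W_1$ and $W_2$. If
$$\Lambda_{\Psi_1}f|_{W_2}=\Lambda_{\Psi_2}f|_{W_2}\qquad\text{for all }f\in C_c^\infty(W_1),$$
then $\Psi_1$ and $\Psi_2$ coincide as operators from $\Ht$ to $H^{-s}(\Omega)$.
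\end{The}

Since \eqref{log-condition} implies \eqref{D} (Lemma \ref{comparison}), this contains \cite[Theorem 1.3]{Co22} in full. The unique continuation property \cite[Theorem 1.2]{Co22} is not needed in the proof, but it comes out as a by-product, in the following stronger form.

\begin{The}\label{ucp}
Let $W\subset\Omega_e$ be open and unbounded, and let $\Psi\in B(H^s,H^{-s})$ be quasilocal with a decay function satisfying \eqref{D}. If $u\in\Ht$ and $\FL u+\Psi u=0$ in $W$, then $u=0$.
\end{The}

The proof in \cite{Co22} approximates an arbitrary function in $\Omega$ by \emph{solutions} of \eqref{main-eq}, with a bound on their exterior data. This requires propagation of smallness for the Caffarelli--Silvestre extension, a logarithmic stability estimate, and both a qualitative and a quantitative Runge theorem. We prescribe instead the \emph{source} $\FL f|_\Omega$ which a datum $f$ creates in $\Omega$, and we only ask it to approach one fixed monomial. Such data are given by an explicit formula which does not involve $\Psi$. Our bounds deteriorate with the degree of the monomial, but this is harmless: the density of polynomials is used only after the error terms have disappeared.

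\subsection{Connection to the earlier literature}

The fractional Calder\'on problem originates with Ghosh, Salo and Uhlmann \cite{GSU20}, and the quantitative theory on which \cite{Co22} rests is due to R\"uland and Salo \cite{RS20}. From \cite{Co22} we keep the idea of moving the data to infinity, so that the decay of $\mu$ beats the growth of their norms. We know of no other proof of the main theorem of that paper. In particular, it is not covered by the abstract framework of Railo and Zimmermann \cite{RZ23}.

Our two ingredients have clear precedents. The first is the generation of polynomials by differentiating a Riesz kernel, an idea rooted in the work of Riesz \cite{Ri38}. It is used at a fixed base point to prove unique continuation by Ilmavirta and M\"onkk\"onen \cite{IM20} and by Berger and Schilling \cite{BS26}. Krylov \cite{Kr19} applies powers of the Laplacian to the kernel in his version of the approximation theorem of Dipierro, Savin and Valdinoci \cite{DSV17}. Lemma \ref{kernel-lemma} is a variant of these computations.

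The second ingredient is the standard Schur complement formula, which expresses a DN map through a Green operator. Recent uses in the fractional setting include \cite{HL26,Li26,Lin26}. In \cite{Lin26} Lin also takes a far-field limit, in order to discard the Green operator term and recover the principal part of the operator.

What we add is that base points tending to infinity produce each monomial at polynomial cost, and that this alone settles the quasilocal problem.

\subsection{Organization of the article}

Sections \ref{sec:pre} and \ref{sec:DN} fix the notation and treat the direct problem. The exterior data are constructed in Section \ref{sec:approx}, and the theorems are proved in Section \ref{sec:proofs}. The remaining material is not used in these proofs. Section \ref{sec:examples} tests the decay condition on two examples, and the Appendix shows that the particular values of the constants in \eqref{log-condition} are immaterial.

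\section{Preliminaries}\label{sec:pre}

\subsection{Sobolev spaces and the fractional Laplacian}

We write $H^t=H^t(\R^n)$. For an open set $U$, the space $\widetilde H^s(U)$ is the closure of $C_c^\infty(U)$ in $H^s$, and $H^{-s}(U)$ is its dual. All pairings $\langle\cdot,\cdot\rangle$ are bilinear, and $\Psi^*$ is defined by $\langle\Psi^*u,v\rangle=\langle\Psi v,u\rangle$. By Rellich's theorem the embedding $\Ht\subset L^2$ is compact \cite[Chapter 3]{Mc00}.

If $u\in\Ht\subset L^2(\Omega)$ annihilates all polynomials, then $u=0$ by the Weierstrass theorem. Hence \emph{the polynomials are dense in $H^{-s}(\Omega)$.}

The operator $\FL:H^s\to H^{-s}$ is the Fourier multiplier with symbol $|\xi|^{2s}$. By its singular integral representation \cite[Section 3]{DPV12}, there is $c_{n,s}>0$ such that for compactly supported $f\in H^s$
\begin{equation}\label{kernel}
\FL f(y)=-c_{n,s}\int_{\R^n}\frac{f(x)}{|x-y|^{n+2s}}\,dx,\qquad y\notin\spt f .
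\end{equation}

\subsection{Quasilocal operators}

If the supports of $f,g\in C_c^\infty(\R^n)$ are at distance greater than $r$, then \eqref{quasilocal} gives
\begin{equation}\label{far1}
|\langle\Psi f,g\rangle|\leq\mu(r)\|f\|_{H^s}\|g\|_{H^s}.
\end{equation}
Letting either of the two functions range over $C_c^\infty(\Omega)$, we obtain
\begin{equation}\label{far2}
\|\Psi f\|_{H^{-s}(\Omega)}+\|\Psi^*f\|_{H^{-s}(\Omega)}\leq2\mu(r)\|f\|_{H^s}\qquad\text{for }f\in C_c^\infty(W(r)).
\end{equation}

\subsection{The decay condition}\label{subsec:decay}

The constants in \eqref{log-condition} are defined at the end of the Appendix of \cite{Co22}. One chooses a ball $B(z_r,\rho_r)\subset W(r)$ of small radius, in particular $\rho_r\leq1/2$, and then
\begin{equation}\label{constants}
\sigma_M(r)=\frac{\kappa}{|z_r-x_\Omega|\,|\log\rho_r|},\qquad c_M(r)\geq c_0,
\end{equation}
where $\kappa,c_0>0$ and $x_\Omega\in\R^n$ do not depend on $r$. We use only these values, and not the stability estimate in which they occur. By convention $|\log0|^{-\sigma}=0$.

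\begin{Lem}\label{comparison}
Condition \eqref{log-condition} implies \eqref{D}.
\end{Lem}

\begin{proof}
Put $t_r:=|z_r-x_\Omega|\,|\log\rho_r|$. Since $|z_r|\to\infty$, we have $t_r\to\infty$, and $|z_r|/\rho_r\leq e^{3t_r}$ for large $r$. For large $r$ we also have $\mu(r)<1$ and, by \eqref{log-condition}, $|\log\mu(r)|^{\kappa/t_r}\geq e$. Thus $\mu(r)\leq\exp(-e^{t_r/\kappa})$, and
\[
\mu(r)(|z_r|/\rho_r)^N\leq\exp\big(3Nt_r-e^{t_r/\kappa}\big)\to0.\qedhere
\]
\end{proof}

\section{Well-posedness \& DN maps}\label{sec:DN}

Write $L:=\FL+\Psi$ and $L^*:=\FL+\Psi^*$.

\begin{Lem}\label{green}
If $\Psi\in B_0(H^s,H^{-s})$ satisfies \eqref{eigenvalue}, then $L:\Ht\to H^{-s}(\Omega)$ has a bounded inverse $G_\Psi$.
\end{Lem}

\begin{proof}
Between these spaces $\FL+1$ is invertible by the Lax--Milgram lemma. Every element of $B(L^2,L^2)$ is compact between them by Rellich's theorem, and hence so is $\Psi-1$, a norm limit of such operators. Therefore $L$ is Fredholm of index zero. It is injective by \eqref{eigenvalue}.
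\end{proof}

The solution of \eqref{main-eq} is thus $u=f-G_\Psi Lf$, where $Lf$ is understood to be restricted to $\Omega$. By definition $\langle\Lambda_\Psi f,g\rangle=\langle Lu,g\rangle$. Hence, for $f,g\in C_c^\infty(\Omega_e)$,
\begin{equation}\label{schur}
\big\langle(\FL-\Lambda_\Psi)f,g\big\rangle=\langle L^*g,G_\Psi Lf\rangle-\langle\Psi f,g\rangle .
\end{equation}

\section{Explicit approximation of monomials}\label{sec:approx}

\begin{Lem}\label{kernel-lemma}
For each multi-index $\alpha$ there is a differential operator $D_\alpha$ in the variable $x$, of order at most $2|\alpha|$ and with coefficients that are polynomials in $x$ of degree at most $|\alpha|$, such that
$$D_\alpha|x-y|^{-n-2s}=y^\alpha|x-y|^{-b}\quad\text{for }x\neq y,\qquad\text{where }b:=n+2s+2|\alpha| .$$
\end{Lem}

\begin{proof}
We have
$$\partial_{x_j}|x-y|^{-b}=b\,(y_j-x_j)|x-y|^{-b-2},\qquad\Delta_x|x-y|^{-b}=b(b+2-n)|x-y|^{-b-2}.$$
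Since $b>n$, we may take $D_0:=1$ and
\[
D_{\alpha+e_j}:=\Big(\frac1b\,\partial_{x_j}+\frac{x_j}{b(b+2-n)}\,\Delta_x\Big)D_\alpha.\qedhere
\]
\end{proof}

\begin{Pro}\label{data}
Assume \eqref{D}. For each multi-index $\alpha$ there are $f_r\in C_c^\infty(W(r))$ such that, as $r\to\infty$,
$$\FL f_r\to y^\alpha\ \text{ uniformly on }\Omega\qquad\text{and}\qquad\mu(r)\|f_r\|_{H^s}^2\to0 .$$
\end{Pro}

\begin{proof}
Fix $0\leq\varphi\in C_c^\infty(B(0,1))$ with $\int\varphi=1$, and let $\varphi_r(x):=\rho_r^{-n}\varphi((x-z_r)/\rho_r)$. With $D_\alpha^t$ the formal transpose of $D_\alpha$, set
$$f_r:=-c_{n,s}^{-1}\,|z_r|^{b}\,D_\alpha^t\varphi_r .$$
For $y\in\Omega$, formula \eqref{kernel}, integration by parts and Lemma \ref{kernel-lemma} give
$$\FL f_r(y)=y^\alpha\int\Big(\frac{|z_r|}{|x-y|}\Big)^{b}\varphi_r(x)\,dx .$$
Here $|x-z_r|\leq1$, $y$ is bounded and $|z_r|\to\infty$, so the integral tends to $1$ uniformly in $y$. On $B(z_r,\rho_r)$ the coefficients of $D_\alpha^t$ and their derivatives are $O(|z_r|^{|\alpha|})$, and each derivative of $\varphi_r$ costs a factor $\rho_r^{-1}$. Therefore
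\begin{equation}\label{cost}
\|f_r\|_{H^s}\leq\|f_r\|_{H^1}\leq C\,|z_r|^{b+|\alpha|}\rho_r^{-n/2-2|\alpha|-1}
\end{equation}
with $C$ independent of $r$, and \eqref{D} gives the second claim.
\end{proof}

For these data also $\mu(r)\|f_r\|_{H^s}\to0$, because $\mu(r)\to0$. By \eqref{far2}, every quasilocal $\Psi$ with decay function $\mu$ thus satisfies
\begin{equation}\label{limit}
Lf_r\to y^\alpha\quad\text{and}\quad L^*f_r\to y^\alpha\qquad\text{in }H^{-s}(\Omega).
\end{equation}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Fix multi-indices $\alpha,\beta$. Let $f_r\in C_c^\infty(W_1(r))$ and $g_r\in C_c^\infty(W_2(r))$ be the data of Proposition \ref{data} for $y^\alpha$ and $y^\beta$ respectively. Let $\Psi$ be either $\Psi_1$ or $\Psi_2$. By \eqref{geometry}, the compact sets $\spt f_r$ and $\spt g_r$ are at distance greater than $r$. So \eqref{far1} gives
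$$|\langle\Psi f_r,g_r\rangle|^2\leq\mu(r)\|f_r\|_{H^s}^2\cdot\mu(r)\|g_r\|_{H^s}^2\to0 .$$
Using this and \eqref{limit} in \eqref{schur}, we find
\begin{equation}\label{reconstruction}
\langle y^\beta,G_\Psi y^\alpha\rangle=\lim_{r\to\infty}\big\langle(\FL-\Lambda_\Psi)f_r,g_r\big\rangle .
\end{equation}
By assumption, the right hand side is the same for $\Psi_1$ and $\Psi_2$. As the polynomials are dense in $H^{-s}(\Omega)$, it follows that $G_{\Psi_1}=G_{\Psi_2}$. Taking inverses and subtracting $\FL$, we get $\Psi_1=\Psi_2$ as operators from $\Ht$ to $H^{-s}(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ucp}]
By \eqref{limit}, $0=\langle Lu,f_r\rangle=\langle L^*f_r,u\rangle\to\langle y^\alpha,u\rangle$ for every $\alpha$. Hence $u=0$.
\end{proof}

\begin{Rem}\label{no-geometry}
It is suggested in \cite[Remark 6.2]{Co22} that \eqref{geometry} may be unnecessary. This is so if each $W_j$ contains an open cone, even when $W_1=W_2$. In that case $\mu(r)=O(r^{-N})$ for all $N$, and we can take $\rho_r=1$ and $|z_r|\leq Cr$. Replace $g_r$ by $g_{r^2}$ in the proof above. For large $r$ the supports of $f_r$ and $g_{r^2}$ are at distance greater than $r$, and their norms grow polynomially by \eqref{cost}. Thus $\langle\Psi f_r,g_{r^2}\rangle\to0$, and the rest of the proof is unchanged.
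\end{Rem}

\begin{Rem}
The same formulas give \cite[Theorem 1.1]{Co22}, on perturbations of finite propagation. Here $\mu(R)=0$ for some $R$, the non-empty open sets $W_1,W_2$ may be bounded, and $\Omega,W_1,W_2$ are at mutual distances greater than $R$. By \eqref{far1}, \eqref{far2} and \eqref{schur}, the measurements determine $\langle\FL g,G_\Psi\FL f\rangle$ for $f\in C_c^\infty(W_1)$ and $g\in C_c^\infty(W_2)$. It remains to see that the functions $\FL f|_\Omega$ with $f\in C_c^\infty(W_j)$ are dense in $H^{-s}(\Omega)$, for which we argue as in \cite{IM20,BS26}. Place the origin in $W_j$ and take $f=-c_{n,s}^{-1}D_\alpha^t(\rho^{-n}\varphi(\cdot/\rho))$. As $\rho\to0$, $\FL f$ tends to $|y|^{-n-2s}(y/|y|^2)^\alpha$ uniformly on $\overline\Omega$. By the Stone--Weierstrass theorem, these limits span a dense subspace of $C(\overline\Omega)$, and hence of $H^{-s}(\Omega)$.
\end{Rem}

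\section{Examples}\label{sec:examples}

\noindent\textbf{Example 1: Schwartz kernels.} Let $\Psi u=k_1\,(k_2*u)$ with Schwartz functions $k_1,k_2$, as in \cite[Section 7]{Co22}. By Young's inequality, $\mu(r)=\|k_1\|_{L^\infty}\|k_2\|_{L^1(\{|x|>r\})}$ is a decay function, and it is $O(r^{-N})$ for all $N$. So \eqref{D} holds for all these operators when $W$ contains a cone. In contrast, \eqref{log-condition} already fails for $k_1=k_2=e^{-|x|^2}$. Indeed, testing \eqref{far1} on two non-negative bumps gives $\mu(r)\geq e^{-Cr^2}$ for large $r$, whereas \eqref{log-condition} forces $\mu(r)\leq\exp(-e^{r/C})$ by the proof of Lemma \ref{comparison}.
\vspace{4mm}

\noindent\textbf{Example 2: No fixed power of decay suffices.} Given $m\in\mathbb N$, choose a real $\phi\in C_c^\infty(\Omega)$ such that $w:=\Delta^m\phi$ has $\|w\|_{L^2}=1$. Let $h:=\FL w\in L^2$. Integrating by parts in \eqref{kernel} gives $h(x)=O(|x|^{-n-2s-2m})$ at infinity. Define $\Psi_1,\Psi_2\in B(L^2,L^2)$ by
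$$\Psi_1u:=-\langle u,w\rangle\,\mathbf 1_{\R^n\setminus\Omega}\,h,\qquad\Psi_2u:=\Psi_1u+\langle u,w\rangle\,\mathbf 1_\Omega\,h .$$
Both vanish unless $\spt u$ meets $\Omega$. If $\Omega\subset B(0,R)$, they are therefore quasilocal with $\mu(r)=\|h\|_{L^2(\{|x|>r-R\})}=O(r^{-2m})$.

Let $L_j:=\FL+\Psi_j$ and $Tu:=u+\langle u,w\rangle w$. The operator $T$ is invertible, and $Tu-u\in\Ht$. Since $L_1w=\mathbf 1_\Omega h$, we have $L_2=L_1T$. In $\Omega$ we have $L_1u=\FL u$, so \eqref{eigenvalue} holds for $\Psi_1$, and then also for $\Psi_2$. If $u$ solves \eqref{main-eq} for $\Psi_2$, then $Tu$ solves it for $\Psi_1$ with the same datum, and $L_1Tu=L_2u$ in $\R^n$. Hence the full DN maps coincide. Nevertheless $\langle(\Psi_2-\Psi_1)w,w\rangle=\langle\FL w,w\rangle>0$.

\section{Appendix}

One might prefer to read \eqref{log-condition} with arbitrary constants for which the logarithmic estimate \cite[Theorem 2.6]{Co22} holds on $W(r)$, rather than with the values \eqref{constants}. The theorems remain true under this reading. Since \eqref{D} entered only through Proposition \ref{data}, it is enough to prove the statement below. Its hypothesis \eqref{one-function} is the defining property of such constants, applied to a single function. The boundedness of the exponents is part of the setting of \cite[Section 4.1]{Co22}, where they tend to zero.

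\begin{Pro}
Let $c(r),\sigma(r)>0$, with $\sigma$ bounded and $c(r)|\log\mu(r)|^{-\sigma(r)}\to0$. Suppose that for some $w\in\Ht$, some $\gamma>0$ and all large $r$
\begin{equation}\label{one-function}
\gamma\leq c(r)\,|\log\eta_r|^{-\sigma(r)},\qquad\text{where }\eta_r:=\|\FL w\|_{H^{-s}(W(r))}.
\end{equation}
Then the conclusion of Proposition \ref{data} holds.
\end{Pro}

\begin{proof}
We repeat the construction with difference quotients in place of derivatives. Throughout, $r$ is large, $\eta:=\eta_r$, $\langle x\rangle:=(1+|x|^2)^{1/2}$, and the constants $C$ do not depend on $r$.
\vspace{2mm}

\noindent\textbf{Step 1.} By \eqref{kernel} we have $|\FL w|\leq C\langle x\rangle^{-n}$ on $W(r)$, so $\eta\to0$. By \eqref{one-function} we have $\eta>0$ and $(|\log\eta|/|\log\mu(r)|)^{\sigma(r)}\to0$. As $\sigma$ is bounded, the quotient itself tends to $0$. Hence
\begin{equation}\label{eta}
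\mu(r)\eta^{-N}\to0\qquad\text{for every }N.
\end{equation}

\noindent\textbf{Step 2.} By the definition of $\eta$ and the pointwise bound on $\FL w$, there is $\phi\in C_c^\infty(W(r))$ with
$$\|\phi\|_{H^s}\leq C,\qquad\int|\phi|\langle x\rangle^{-n}dx\geq\eta/C.$$
By Cauchy--Schwarz, the region $|x|>\eta^{-3}$ contributes $O(\eta^{3/2})$ to this integral. After multiplying by a rescaled cutoff, we may thus also assume that $\spt\phi\subset B(0,2\eta^{-3})$. Fix $K>\max\{2/s,\,3(b+|\alpha|)\}$ and put
$$h:=\eta^K,\qquad S:=\{0,\dots,2|\alpha|\}^n,\qquad\psi(x):=\min_{k\in S}|\phi(x+hk)| .$$
Then $\spt\psi+hk\subset\spt\phi$ for all $k\in S$. The Gagliardo form of the $H^s$ norm \cite{DPV12} shows that $\|\psi\|_{H^s}\leq C$. Moreover,
$$\big\|\psi-|\phi|\big\|_{L^2}\leq\sum_{k\in S}\|\phi(\cdot+hk)-\phi\|_{L^2}\leq Ch^s\leq C\eta^2,$$
and so $\int\psi\geq\int\psi\langle x\rangle^{-n}\geq\eta/C$. The probability density $\psi_0:=\psi/\int\psi$ therefore satisfies $\|\psi_0\|_{H^s}\leq C/\eta$.
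\vspace{2mm}

\noindent\textbf{Step 3.} Write $D_\alpha=\sum_\nu p_\nu(x)\partial^\nu$, and form $D_{\alpha,h}$ by replacing each $\partial_{x_j}$ with the forward difference quotient of step $h$. Let
$$f_r:=-c_{n,s}^{-1}D_{\alpha,h}^t\big(|x|^b\psi_0\big).$$
This is a fixed linear combination of the functions $h^{-|\nu|}(p_\nu|x|^b\psi_0)(\cdot-hk)$ with $k\in S$. It is thus compactly supported in $W(r)$. Since $|x|\leq2\eta^{-3}$ on $\spt\psi_0$, we also have $\|f_r\|_{H^s}\leq C\eta^{-N}$ for some $N$. By \eqref{eta}, $\mu(r)\|f_r\|_{H^s}^2\to0$.

Each derivative of $|x-y|^{-n-2s}$ is bounded for $|x-y|\geq1$, so the difference quotients approximate the derivatives with error $O(h)$. By \eqref{kernel} and Lemma \ref{kernel-lemma} we get, uniformly for $y\in\Omega$,
$$\FL f_r(y)=y^\alpha\int\Big(\frac{|x|}{|x-y|}\Big)^b\psi_0(x)\,dx+O\big(h\,\eta^{-3(b+|\alpha|)}\big)\longrightarrow y^\alpha .$$
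Finally, a sufficiently fine mollification puts $f_r$ in $C_c^\infty(W(r))$ and preserves both limits.
\end{proof}

\end{document}
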